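# A short proof of the compressible Navier–Stokes approximation of the Boltzmann equation with specular reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Wu justified the Chapman–Enskog expansion $F=M+\varepsilon G+\varepsilon^2\sqrt\mu R$ for hard spheres in a smooth bounded domain with specular reflection. We give a short proof under weaker hypotheses, including the construction of the fluid solution. It uses no conormal derivatives, no Stokes estimates and no test-function method for the macroscopic part.

## 1. The theorem

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain, not necessarily convex, with outer normal $n$. Put $D=\partial_t+v\cdot\nabla_x$. Let $Q$ be the hard-sphere collision operator, written as a symmetric bilinear map. We study
$$\varepsilon DF=Q(F,F),\qquad F(t,x,v)=F(t,x,v-2(v\cdot n)n)\quad\text{for }x\in\partial\Omega.\tag{1}$$

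Let $M$ be the Maxwellian with parameters $(\rho,u,\theta)$, and $\mu$ the one with parameters $(1,0,1)$. Put
$$\psi=(1,v,|v|^2),\qquad V=(v-u)/\sqrt\theta,\qquad \Sigma(u)=\nabla u+\nabla u^T-\tfrac23(\operatorname{div}u)\,\mathrm{Id}.$$
The Chapman–Enskog corrector $G$ is defined by
$$2Q(M,G)=\frac M2\Big(V\otimes V:\Sigma(u)+(|V|^2-5)\frac{V\cdot\nabla\theta}{\sqrt\theta}\Big),\qquad\int\psi G\,dv=0.\tag{2}$$
The conservation laws $\int\psi D(M+\varepsilon G)\,dv=0$ are the compressible Navier–Stokes system [BGL]. With constants $\alpha,\beta>0$, it reads
$$\begin{aligned}
\rho_t+\operatorname{div}(\rho u)&=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla(\rho\theta)&=\tfrac34\varepsilon\alpha\operatorname{div}(\sqrt\theta\,\Sigma(u)),\\
\rho(\theta_t+u\cdot\nabla\theta)+\tfrac23\rho\theta\operatorname{div}u&=\varepsilon\beta\operatorname{div}(\sqrt\theta\,\nabla\theta)+\tfrac14\varepsilon\alpha\sqrt\theta\,|\Sigma(u)|^2.
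\end{aligned}\tag{3}$$
We impose the complete slip conditions
$$u\cdot n=0,\qquad[\Sigma(u)n]^{\tan}=0,\qquad\partial_n\theta=0.\tag{4}$$

**Fluid notation.** Set $\sigma=\log\rho$, $\vartheta=\theta-1$, $W=(u,\vartheta)$ and $U=(\sigma,W)$. Let $|\cdot|_s$ be the $H^s(\Omega)$ norm, and $\mathcal D$ the space of $W\in H^2$ satisfying (4). Time norms are taken over $[0,T]$. Define
$$[U]=\sup_t\big(|U|_1+|U_t|_1+|U_{tt}|_0+\varepsilon|U|_2+\varepsilon|W_t|_2+\varepsilon^2|W|_3\big)+\varepsilon^{1/2}\|W_{tt}\|_{L^2H^1}.$$

**Kinetic notation.** Let $\|\cdot\|_p$ be the $L^p$ norm in all variables except time. Put $w_\ell=(1+|v|^2)^{\ell/2}$ and $w=w_k$. Let $P$ be the $L^2_v$ projection onto the span of $\psi\sqrt\mu$, and $R^\perp=R-PR$. The remainder norm of [JW] is
$$\begin{aligned}\|R\|_{\mathbf X}^2={}&\sup_t\big(\|R\|_2^2+\|R_t\|_2^2\big)+\varepsilon\sup_t\|PR\|_6^2+\varepsilon^2\sup_t\|wR\|_\infty^2\\&+\sum_{j\le1}\int_0^T\big(\varepsilon\|P\partial_t^jR\|_2^2+\varepsilon^{-1}\|\partial_t^jR^\perp\|_2^2\big)\,dt.\end{aligned}$$

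**Data.** We are given $U_0$ and $F_0=M_0+\varepsilon G_0+\varepsilon^2\sqrt\mu R_0\ge0$. Let $U_1=(\sigma_1,W_1)$ and $R_1$ be the initial time derivatives computed from the equations. The data are *compatible* if $W_0,W_1\in\mathcal D$ and $R_0$ satisfies the specular condition.

**Theorem.** *Let $k>3$ and $T>0$. There are $\lambda_0,\varepsilon_0,C>0$, depending only on $\Omega,k,T$, with the following property. Let $\varepsilon\le\varepsilon_0$, $\lambda\le\lambda_0$ and $\delta\le1$, and let compatible data satisfy*
$$I:=|U_0|_1+|U_1|_1+\varepsilon|U_0|_2+\varepsilon|W_1|_2\le\lambda\varepsilon^{3/2},\tag{H1}$$
$$\|R_0\|_2^2+\|R_1\|_2^2+\varepsilon^{-1}\|R_0^\perp\|_2^2+\varepsilon^2\|wR_0\|_\infty^2\le\delta.\tag{H2}$$
*Then on $[0,T]$ the system (3)–(4) has a unique solution with $[U]<\infty$, and (1) has a unique solution $F=M+\varepsilon G+\varepsilon^2\sqrt\mu R$ with $wR$ bounded. Moreover $F\ge0$, and*
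$$\|R\|_{\mathbf X}^2\le C(\delta+\lambda^2\varepsilon^{1/2}),\qquad\sup_t\Big\|\frac{F-M}{\sqrt\mu}\Big\|_2\le C\varepsilon^2,\qquad\sup_t\Big\|w\frac{F-M}{\sqrt\mu}\Big\|_\infty\le C\varepsilon.\tag{5}$$

### Previous results

Without boundaries, the approximation was justified by Kawashima–Matsumura–Nishida [KMN] and Liu–Yang–Zhao [LYZ]. Duan and Liu [DL] treated diffuse reflection. For specular reflection, the best result I know is the main theorem of Jiang and Wu [JW, Theorem 1.5].

The theorem above contains theirs:

- They take $k\ge7/2$ and bound by $\lambda_0\varepsilon^{3/2}$ a norm with three time derivatives and conormal derivatives. That norm controls $I$.
- Their hypothesis on $R_0$ [JW, Lemma 4.8] implies (H2). It also includes an angular momentum condition, which we do not need.
- Compatibility is implicit in [JW], and is necessary for their conclusions. In their classes the boundary conditions for $W$, $W_t$ and $R$ persist at $t=0$.
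- Their fluid solution has $[U]<\infty$, so it coincides with ours.
- For fixed $\delta$, decreasing $\varepsilon_0$ turns (5) into their bound $\|R\|_{\mathbf X}^2\lesssim\delta$. Their proof likewise ends by absorbing a term $\lambda_0^2\varepsilon$ into $\delta$.

### What is new

We keep the $L^2$–$L^6$–$L^\infty$ scheme of Guo [G] and Esposito–Guo–Kim–Marra [EGKM], which is built into the norm $\mathbf X$. There are three simplifications.

1. **We apply the $L^\infty$ estimate to $F-\mu$ instead of the remainder.** The Chapman–Enskog residual is then needed only in $H^1_tL^2$, so little fluid regularity is required.
2. **The fluid solution comes from one linear estimate and a contraction.** This replaces the conormal energy hierarchy and the Stokes analysis of [JW, Section 3 and Appendix B].
3. **The $L^6$ estimate needs no boundary condition.** It follows in a few lines from Nečas' inequality. Jiang and Wu instead import two theorems of Chen and Kim [CK], proved with elliptic test functions and conservation laws. We need neither.

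For the $L^\infty$ estimate we use the single-bounce idea of Guo, Jung and Zhou [GJZ], and prove it in Lemma 7. This also supplies a step missing from the arXiv version of [JW, Lemma 4.6], where reflection points are treated as independent of the velocity.

Throughout, $\eta=\lambda\varepsilon^{3/2}$. Constants in $\lesssim$ depend only on $\Omega,k,T$, and $\varepsilon,\lambda$ are small.

## 2. The fluid solution

### 2.1 Standard tools

Let $\mathcal V=\{W\in H^1:u\cdot n=0\}$, and let $|\cdot|_{-1}$ be the norm of its dual $\mathcal V'$. The Sobolev and Agmon inequalities give
$$|ab|_0\lesssim|a|_1|b|_1,\qquad|ab|_{-1}\lesssim|a|_1|b|_0,\qquad|ab|_j\lesssim|a|_2|b|_j\quad(j=-1,0,1),\tag{6}$$
$$\|a\|_\infty+\|\nabla a\|_3\lesssim|a|_1^{1/2}|a|_2^{1/2}.\tag{7}$$
In the last inequality of (6) the factor $a$ is scalar, so that multiplication by $a$ preserves $\mathcal V$.

Put
$$Au=-\tfrac34\operatorname{div}\Sigma(u)=-\nabla\operatorname{div}u+\tfrac34\operatorname{curl}\operatorname{curl}u,\qquad\mathcal AW=(\alpha Au,-\beta\Delta\vartheta).$$
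With the conditions (4), $\mathcal A$ is the operator $\mathcal V\to\mathcal V'$ of the quadratic form $\frac38\alpha|\Sigma(u)|_0^2+\beta|\nabla\vartheta|_0^2$. This form is coercive modulo $L^2$, because
$$\tfrac12|\Sigma(u)|_0^2=|\nabla u|_0^2+\tfrac13|\operatorname{div}u|_0^2-\int_{\partial\Omega}u\cdot(u\cdot\nabla)n.$$

We use three textbook facts.

- *Elliptic regularity* [ADN]. If $W\in\mathcal V$ and $\mathcal AW\in H^s$ with $0\le s\le1$, then $W\in\mathcal D$ and
$$|W|_{s+2}\lesssim|\mathcal AW|_s+|W|_0.\tag{8}$$
Also, by regularity for the Neumann problem, the $L^2$ projection onto gradients is bounded on $H^1$.
- *Lions' theorem* [LM]. Let $\mathcal P:\mathcal V\to\mathcal V'$ be bounded and coercive modulo $L^2$. Then $Y_t+\mathcal PY=g\in L^2\mathcal V'$, with $Y(0)\in L^2$, is well posed in $C_tL^2\cap L^2\mathcal V\cap H^1\mathcal V'$.
- *Transport.* Let $z\in L^\infty H^3$ be tangent to $\partial\Omega$. Then $\sigma_t+z\cdot\nabla\sigma=h$ is uniquely solved along the flow of $z$, in $H^j$ for $j=0,1,2$. One has $\frac12\frac d{dt}|\sigma|_j^2\le(h,\sigma)_{H^j}+C\|\nabla z\|_\infty|\sigma|_j^2$, with $|z|_3$ in place of $\|\nabla z\|_\infty$ when $j=2$.

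The geometry enters through one identity, based on the modified vorticity familiar for Navier conditions (see [MR]). There is a first-order operator $B$ with smooth coefficients such that
$$(Au,\nabla p)=(-\nabla\operatorname{div}u+Bu,\nabla p)\qquad\text{for }W\in\mathcal D,\ p\in H^1.\tag{9}$$
To see this, extend $n$ smoothly to $\overline\Omega$. Differentiating $u\cdot n=0$ tangentially and using the stress condition gives $\operatorname{curl}u\times n=2(u\cdot\nabla)n$ on $\partial\Omega$. So $\operatorname{curl}u-2n\times(u\cdot\nabla)n$ is normal to $\partial\Omega$, and its curl is orthogonal to all gradients. Hence (9) holds with $Bu=\frac32\operatorname{curl}(n\times(u\cdot\nabla)n)$.

### 2.2 The linear problem

Consider
$$\sigma_t+z\cdot\nabla\sigma+\operatorname{div}u=h,\qquad W_t+\varepsilon\mathcal AW+\big(\nabla\sigma+\nabla\vartheta,\tfrac23\operatorname{div}u\big)=g.\tag{10}$$
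System (3)–(4) is the case $z=u$, $h=0$, $g=\mathcal N(U)$, where
$$\mathcal N(U)=-u\cdot\nabla W-\vartheta\big(\nabla\sigma,\tfrac23\operatorname{div}u\big)+\varepsilon\big(1-\sqrt\theta/\rho\big)\mathcal AW+\varepsilon b(U)(\nabla W,\nabla W).\tag{11}$$
Here $b(U)$ is a bilinear map depending smoothly on $U$.

**Lemma 1.** *Let $z\in L^\infty H^3$ be tangent to $\partial\Omega$, with $\|\nabla z\|_\infty\lesssim1$. For $j=0,1$ there is a quadratic form $E_j\simeq|U|_j^2$ such that*
$$\frac d{dt}E_j+c\varepsilon|W|_{j+1}^2\lesssim E_j+|h|_jE_j^{1/2}+\varepsilon^{-1}|g|_{j-1}^2.$$
*This holds for solutions of (10) with $\sigma\in L^\infty H^j$, $h\in L^2H^j$, and $W\in L^2\mathcal V\cap H^1\mathcal V'$ if $j=0$, or $W\in L^2\mathcal D\cap H^1L^2$ if $j=1$.*

*Proof.* For $j=0$, test with $(\sigma,u,\frac32\vartheta)$. The coupling terms cancel because $u\cdot n=0$.

For $j=1$, add the gradient of the first equation tested with $\nabla\sigma$, and the second equation tested with $(Au,-\frac32\Delta\vartheta)$. This adds $|\nabla\sigma|_0^2+(Au,u)+\frac32|\nabla\vartheta|_0^2$ to the energy. By $\partial_n\vartheta=0$ and (9), the new coupling terms sum to
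$$(\nabla(\sigma+\vartheta),\nabla\operatorname{div}u+Au)=(\nabla(\sigma+\vartheta),Bu)=O(|U|_1^2).$$
Coercivity, (8) and Young's inequality finish both cases. ∎

We measure sources by
$$\{g\}=\sup_t\big(|g|_0+|g_t|_0+\varepsilon|g|_1\big)+\|g_{tt}\|_{L^2\mathcal V'}.$$

**Proposition 2.** *Let $h=0$ and $\{g\}<\infty$. Let $z=\bar u$, where $\bar W(t)\in\mathcal D$ and $[\bar U]\le\kappa\varepsilon^{3/2}$ for a small constant $\kappa$. Suppose that $W_0\in\mathcal D\cap H^3$, $W_1\in\mathcal D$ and $I<\infty$, with $U_1$ computed from (10). Then (10) has a unique solution with $[U]<\infty$, and*
$$[U]+\varepsilon^{1/2}\|(W,W_t)\|_{L^2H^2}+\varepsilon^{1/4}\sup_t\|(U,\varepsilon\nabla W)\|_\infty\lesssim I+\varepsilon^{-1/2}\{g\}.\tag{12}$$

*Proof.* By (7), $\|\nabla z\|_\infty\lesssim\varepsilon^{-3/2}[\bar U]\le\kappa$. So Lemma 1 applies, and it gives uniqueness.

*Step 1: existence.* In this step constants may depend on $\varepsilon$. Let $\mathcal PW=\varepsilon\mathcal AW+(\nabla\vartheta,\frac23\operatorname{div}u)$. Suppose $\{\tilde g\}<\infty$ and $\tilde g(0)=W_1+\mathcal PW_0$. Lions' theorem solves
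$$Y_t+\mathcal PY=\tilde g_{tt},\qquad Y(0)=\tilde g_t(0)-\mathcal PW_1.$$
Integrate $W_{tt}=Y$ twice, with data $W_0,W_1$, and use (8). This solves $W_t+\mathcal PW=\tilde g$ with $[(0,W)]<\infty$. When $W_0=W_1=0$, it gives $[(0,W)]\le C\{\tilde g\}$ on every interval $[0,t]$.

Start from $W^0\equiv W_0$. Let $\sigma^i$ solve the transport equation in (10) with $u=u^i$. Let $W^{i+1}$ correspond to $\tilde g=g-(\nabla\sigma^i,0)$. For the difference $(\sigma,W)$ of two consecutive iterates,
$$\{(\nabla\sigma,0)\}_{[0,t]}^2\le C\int_0^t\big(|u|_3^2+|u_t|_2^2\big)\,ds.$$
Here the transport estimate bounds $|\sigma|_2$, and the equation then bounds $|\sigma_t|_1$ and $|\sigma_{tt}|_0$. So the $i$-th difference has squared norm $O(C^i/i!)$, and the iteration converges.

*Step 2: energy estimates.* Put $J=I+\varepsilon^{-1/2}\{g\}+\kappa[U]$. Apply Lemma 1 with $j=1$ to $U$ and $U_t$, and with $j=0$ to $U_{tt}$. By (6) and (7), the sources created in the transport equation satisfy
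$$\|z_t\cdot\nabla\sigma\|_{L^2H^1}+\|z_{tt}\cdot\nabla\sigma+2z_t\cdot\nabla\sigma_t\|_{L^2L^2}\lesssim\varepsilon^{-3/2}[\bar U][U]\le J.$$
The equations give $|U_{tt}(0)|_0\lesssim I+\{g\}$. Gronwall's lemma yields
$$\sup_t\big(|U|_1+|U_t|_1+|U_{tt}|_0\big)+\varepsilon^{1/2}\big(\|(W,W_t)\|_{L^2H^2}+\|W_{tt}\|_{L^2H^1}\big)\lesssim J.$$
Since $H^1(0,T)\subset L^\infty$, we also get $\sup_t|W|_2\lesssim\varepsilon^{-1/2}J$.

*Step 3: the density.* We use the effective viscous flux (see [H]),
$$q=\sigma+\vartheta-\varepsilon\alpha\operatorname{div}u.$$
Let $g^u$ be the velocity component of $g$. By (9), $\nabla q$ is the projection of $g^u-u_t-\varepsilon\alpha Bu$ onto gradients. Since $|g|_1\le\varepsilon^{-1/2}J$, we have
$$|q|_1\lesssim J,\qquad|q|_2\lesssim\varepsilon^{-1/2}J.$$
The transport equation now takes the damped form
$$\varepsilon\alpha(\sigma_t+z\cdot\nabla\sigma)+\sigma=q-\vartheta.$$
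As $\varepsilon|z|_3\le\kappa\varepsilon^{1/2}$, the damping dominates in the $H^2$ estimate. Therefore
$$\sup_t|\sigma|_2\lesssim|\sigma_0|_2+\sup_t|q-\vartheta|_2\lesssim\varepsilon^{-1}J.$$

*Step 4: the remaining norms.* By (8),
$$\varepsilon|W_t|_2\lesssim|W_{tt}|_0+|U_t|_1+|g_t|_0\lesssim J,\qquad\varepsilon^2|W|_3\lesssim\varepsilon\big(|W_t|_1+|U|_2+|g|_1\big)\lesssim J.$$
By (7), each of $W$, $q$ and $\varepsilon\nabla W$ is $O(\varepsilon^{-1/4}J)$ in $L^\infty$. Hence so is $\sigma$. The left side of (12) is thus $O(J)$, and we absorb $\kappa[U]$. ∎

### 2.3 The nonlinear problem

**Proposition 3.** *For compatible data satisfying (H1), system (3)–(4) has a unique solution with $[U]<\infty$. It satisfies*
$$[U]+\varepsilon^{1/2}\|(W,W_t)\|_{L^2H^2}+\varepsilon^{1/4}\sup_t\|(U,\varepsilon\nabla W)\|_\infty\lesssim\eta.\tag{13}$$

*Proof. Step 1: the nonlinearity.* Put $Z=(U,\varepsilon\nabla W)$. Suppose $U,U'$ satisfy (4) and $[U],[U']\le m\le\varepsilon^{3/2}$. We claim that
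$$\{\mathcal N(U)\}\lesssim\varepsilon^{-1}m^2,\qquad|\mathcal N(U)-\mathcal N(U')|_0\lesssim\varepsilon^{-1}m\,|Z-Z'|_1.\tag{14}$$

By (11), $\mathcal N(U)$ is a sum of products $cd$. The factor $c=c(Z)$ is scalar and smooth, with $c(0)=0$. The factor $d$ is $(\nabla\sigma,0)$, or $\varepsilon\mathcal AW$, or a constant matrix applied to $\nabla W$. Since $|Z|_2\lesssim\varepsilon^{1/2}$, the chain rule gives
$$|c|_1+|c_t|_1+\varepsilon|c|_2+\|c_{tt}\|_{L^2L^2}\lesssim m,\qquad|d|_0+|d_t|_0+\varepsilon|d|_1\lesssim m.$$
Leibniz' rule and (6) now bound every term of $\{cd\}$ by $C\varepsilon^{-1}m^2$, except $cd_{tt}$. For the first two kinds of $d$, use
$$|cd_{tt}|_{-1}\lesssim|c|_2\big(|\sigma_{tt}|_0+\varepsilon|W_{tt}|_1\big).$$
For the third kind, use $|cd_{tt}|_{-1}\lesssim|c|_1|W_{tt}|_1$. This proves the first bound in (14). The second follows from $|cd-c'd'|_0\lesssim|c-c'|_1|d|_1+|c'|_2|d-d'|_0$.

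*Step 2: the datum.* Solving the equation at $t=0$ for $\mathcal AW_0$ gives
$$\varepsilon\mathcal AW_0=a_1(U_0)W_1+a_2(U_0)\nabla U_0+\varepsilon a_3(U_0)(\nabla W_0,\nabla W_0),$$
with smooth $a_i$. A product of two $H^1$ functions lies in $H^{1/2}$, so (8) gives $W_0\in H^{5/2}\subset W^{2,3}$. The right side is then in $H^1$. Hence $W_0\in H^3$, and
$$\varepsilon|W_0|_3\lesssim|W_1|_1+|U_0|_2+\varepsilon|W_0|_2|W_0|_3.$$
The last term is absorbed because $|W_0|_2\le\varepsilon^{1/2}$. So the time-independent function $U_0$ has $[U_0]\lesssim\eta$.

*Step 3: contraction.* Take $m=C_0\eta$ with $C_0$ large. Let $\mathcal B$ be the set of $\bar U$ with $\bar U(0)=U_0$, $\bar W(t)\in\mathcal D$ and $[\bar U]\le m$. It contains $U_0$. By weak-$*$ compactness it is complete for the norm
$$[U]_*=\sup_t|U|_1+\varepsilon^{1/2}\|W\|_{L^2H^2}.$$

Map $\bar U\in\mathcal B$ to the solution $U$ of (10) with $z=\bar u$, $h=0$, $g=\mathcal N(\bar U)$ and datum $U_0$. Its initial time derivative is the given $U_1$, so Proposition 2 applies. By (14), the right side of (12) is $O(\eta+C_0^2\lambda\eta)$. For small $\lambda$, the map therefore preserves $\mathcal B$, and its values satisfy (13).

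The difference of two images solves (10) with $z=\bar u$, $h=-(\bar u-\bar u')\cdot\nabla\sigma'$ and $g=\mathcal N(\bar U)-\mathcal N(\bar U')$. Lemma 1, (6) and (14) give
$$[U-U']_*\lesssim\varepsilon^{-3/2}m\,[\bar U-\bar U']_*=C_0\lambda\,[\bar U-\bar U']_*.$$
So the map is a contraction, and its fixed point $U$ solves (3)–(4).

*Step 4: uniqueness.* Let $U'$ be any solution with $[U']<\infty$ and the same datum. The difference $U-U'$ solves (10) with $z=u$. By (11),
$$|h|_1\le C'|W-W'|_2,\qquad|g|_0\le C'|U-U'|_1+C\varepsilon\|U\|_\infty|W-W'|_2,$$
where $C'$ may depend on $U'$ and $\varepsilon$. As $\|U\|_\infty$ is small, Lemma 1 and Gronwall's lemma give $U'=U$. ∎

## 3. The approximate kinetic solution

### 3.1 The collision operator

In this subsection norms are in $v$ only. Put $\Gamma(g,h)=\mu^{-1/2}Q(\sqrt\mu g,\sqrt\mu h)$, with gain part $\Gamma_+$. Write $L=-2\Gamma(\sqrt\mu,\cdot)=\nu-K$. Let $\|g\|_\nu=\|\nu^{1/2}g\|_2$, and let $\mathcal X_\ell$ be the space with norm $\|w_\ell g\|_\infty$.

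We use the classical facts of Grad (see [Gl, Chapter 3]):

- $P\Gamma=0$, $\ \nu\simeq w_1$, and $\langle Lg,g\rangle\gtrsim\|g^\perp\|_\nu^2$.
- $K$ is bounded from $L^2$ to $\mathcal X_0$, and from $\mathcal X_\ell$ to $\mathcal X_{\ell+1}$ for $\ell\ge0$.

It follows that for each $\kappa>0$ there is $N$ with
$$\|wKg\|_\infty\le\kappa\|wg\|_\infty+N\int_{|v|\le N}|g|\,dv.\tag{15}$$
Indeed, use $K:\mathcal X_k\to\mathcal X_{k+1}$ for large $|v|$, and $K:L^2\to\mathcal X_0$ for bounded $|v|$. Then estimate $\|g\|_2$ by cutting off its tail and interpolating between $L^1$ and $L^\infty$.

For $\ell>2$ and any polynomial $p$, we have the standard bounds
$$\|\nu^{-1/2}\Gamma(g,h)\|_2\lesssim\|g\|_\nu\|h\|_\nu,\qquad\Big|\int p\sqrt\mu\,\Gamma(g,h)\,dv\Big|\le C_p\|g\|_2\|h\|_2,\tag{16}$$
$$\|w_\ell\Gamma_+(g,h)\|_\infty+\|w_{\ell-1}\Gamma(g,h)\|_\infty\le C_\ell\|w_\ell g\|_\infty\|w_\ell h\|_\infty.\tag{17}$$
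Both parts of (16) follow from the pre-post-collisional change of variables and the Cauchy–Schwarz inequality. In (17) the loss term is immediate. For the gain term, use $w_\ell(v)\lesssim w_\ell(v')+w_\ell(v_*')$. Each of $v',v_*'$ is uniformly distributed on a sphere of diameter $r=|v-v_*|$. The mean of $w_\ell^{-1}$ over such a sphere is $O(\min(1,r^{-2}))$, which compensates the factor $r$ in the kernel.

### 3.2 The residual

Put $F_a=M+\varepsilon G=\mu+\sqrt\mu f_a$, and define $S$ by
$$DF_a-\varepsilon^{-1}Q(F_a,F_a)=\varepsilon^2\sqrt\mu\,S.$$

**Lemma 4.** *$F_a$ satisfies the specular condition, $PS=0$, and*
$$\sup_t\|wf_a\|_\infty\lesssim\lambda\varepsilon^{5/4},\qquad\sup_t\|\partial_tf_a\|_\nu\lesssim\eta,\qquad\|S\|_{H^1_tL^2}\lesssim\lambda.$$
*Also $\|G/\sqrt\mu\|_2\lesssim\eta$ and $\varepsilon\|wG/\sqrt\mu\|_\infty\lesssim\lambda\varepsilon^{5/4}$ at all times.*

*Proof.* By (4), the reflection $\mathrm{Id}-2n\otimes n$ fixes $u$ and $\nabla\theta$ and commutes with $\Sigma(u)$. So it leaves $M$ and problem (2) invariant, and hence also $G$.

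The operator $L:\mathcal X_{k+1}\cap\ker P\to\mathcal X_k\cap\ker P$ is an isomorphism. To see this, solve $Lg=h$ in $L^2$ by coercivity, and iterate $g=\nu^{-1}(Kg+h)$. Next, $\mathsf m(U)=(M-\mu)/\sqrt\mu$ is a smooth $\mathcal X_{k+1}$-valued function of $U$ near $0$, with $\mathsf m(0)=0$. Solving (2) amounts to inverting $L-2\Gamma(\mathsf m(U),\cdot)$. By (17) and a Neumann series,
$$G/\sqrt\mu=\mathsf g(U)\nabla W,\qquad f_a=\mathsf m(U)+\varepsilon\,\mathsf g(U)\nabla W,$$
where $\mathsf g$ is smooth with values in $\mathcal X_{k+1}$. The bounds on $f_a$ and $G$ now follow from (13).

Direct differentiation shows that $DM$ equals the right side of the first equation in (2) plus $M\,\zeta\cdot\psi$, for some $\zeta(t,x)\in\mathbb R^5$. Hence
$$\varepsilon^2\sqrt\mu\,S=M\,\zeta\cdot\psi+\varepsilon DG-\varepsilon Q(G,G).$$
System (3) says exactly that $PS=0$. This forces $\zeta=-\varepsilon(\int M\psi\otimes\psi\,dv)^{-1}\int\psi DG\,dv$. Writing $\partial=(\partial_t,\nabla)$, we obtain
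$$\varepsilon S=\mathsf a(U)\,\partial\nabla W+\mathsf b(U)(\partial U,\nabla W),$$
where $\mathsf a,\mathsf b$ are smooth with values in $L^2_v$. By (6),
$$\begin{aligned}\varepsilon\|(S,S_t)\|_2\lesssim{}&|(W,W_t)|_2+|W_{tt}|_1+|U_t|_1|\partial\nabla W|_1+|\partial U_t|_0|W|_3\\&+|\partial U|_1\big(|(W,W_t)|_2+|U_t|_1|W|_3\big).\end{aligned}$$
By (13), the $L^2_t$ norm of the right side is $O(\varepsilon^{-1/2}\eta+\varepsilon^{-2}\eta^2+\varepsilon^{-3}\eta^3)=O(\lambda\varepsilon)$. ∎

## 4. Kinetic estimates

Almost every billiard trajectory in $\Omega$ is defined for all time, and the flow preserves $|v|$ and Lebesgue measure [CFS, Chapter 6]. It induces a unitary group on $L^2$, whose generator is $-v\cdot\nabla_x$ with the specular condition. Kinetic equations with specular reflection are understood along this flow. In particular, $D\phi=h$ implies $\frac d{dt}\|\phi\|_2^2=2\langle h,\phi\rangle$. We write $X_s(x,v)$ for the position reached from $(x,v)$ by going backward for time $s$.

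With $F=\mu+\sqrt\mu f$, equation (1) becomes
$$\varepsilon Df+Lf=\Gamma(f,f).\tag{18}$$

### 4.1 Local existence

**Lemma 5.** *If $F_0\ge0$ and $\|wf_0\|_\infty\le a\le1$, then (18) has a solution on $[0,c\varepsilon]$ with $F\ge0$ and $\|wf\|_\infty\le2a$. On any interval, a solution with $F\ge0$ and $wf$ bounded is unique among all solutions with $wf$ bounded.*

*Proof.* We use the usual gain–loss iteration. Let $\nu[F]=2\pi\int|v-v_*|F(v_*)\,dv_*$. Given $F\ge0$, solve
$$\varepsilon D\tilde F+\nu[F]\tilde F=Q_+(F,F),\qquad\tilde F(0)=F_0.$$
Then $\tilde F\ge0$, and $\varepsilon D\tilde f+\nu[F]\tilde f=Kf+\Gamma_+(f,f)$. By (17) and $\nu[F]\ge0$, this map preserves the bound $\|wf\|_\infty\le2a$ on $[0,c\varepsilon]$.

For two inputs,
$$(\varepsilon D+\nu[F])(\tilde f-\tilde f')=K(f-f')+\Gamma_+(f+f',f-f')-\nu[F-F']\tilde f'.$$
Since $k-1>2$, the right side multiplied by $w_{k-1}$ is bounded by $C\|w_{k-1}(f-f')\|_\infty$. For small $c$ the map is thus a contraction in this weaker norm. The same identity for two solutions gives uniqueness by Gronwall's lemma. ∎

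### 4.2 The $L^6$ estimate

We use Nečas' inequality [AG, Theorem 2.3]. On a bounded Lipschitz domain, for every integer $j$ and $1<p<\infty$,
$$\|\phi\|_{W^{j,p}}\lesssim\|\phi\|_{W^{j-1,p}}+\|\nabla\phi\|_{W^{j-1,p}}.$$
The argument below follows the Duvaut–Lions proof of Korn's inequality [DuL]. Kim and Seo [KS] use the $L^2$ form of these inequalities for the Landau equation.

**Lemma 6.** *Let $wR$ be bounded, and put $m_p=\int p\sqrt\mu\;v\cdot\nabla_xR\,dv$. With no boundary condition,*
$$\|R\|_6\lesssim\|R\|_2+\|R^\perp\|_6+\sum_p\|m_p\|_2,$$
*where $p$ runs over the monomials in $v$ of degree at most $3$.*

*Proof.* Write $PR=(a+b\cdot v+c|v|^2)\sqrt\mu$, and let $e$ be the symmetric gradient of $b$. Then
$$v\cdot\nabla_xPR=\big(v\cdot\nabla a+v\otimes v:e+|v|^2v\cdot\nabla c\big)\sqrt\mu.$$
A cubic polynomial is determined by its Gaussian moments of order at most $3$. So $\nabla a$, $e$ and $\nabla c$ are linear combinations of the distributions
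$$m_p-\operatorname{div}\int vp\sqrt\mu\,R^\perp\,dv.$$
Since $L^2\subset W^{-1,6}$, the asserted right side bounds $a,b,c,\nabla a,e,\nabla c$ in $W^{-1,6}$. It also bounds $\nabla^2b$ in $W^{-2,6}$, because
$$\partial_j\partial_lb_i=\partial_je_{il}+\partial_le_{ij}-\partial_ie_{jl}.$$
Apply Nečas' inequality once to $a$ and $c$, and twice to $b$. ∎

### 4.3 The $L^\infty$ estimate

At the scale of the mean free path the boundary is almost flat. As observed in [GJZ], most trajectories then reflect at most once.

**Lemma 7.** *Fix $N\ge1$ and $\tau\in(0,1)$, and let $\varepsilon$ be small in terms of $N,\tau,\Omega$. For each $x\in\Omega$, one can remove a set of measure $O(N^2\tau)$ from $\{|v|\le N\}$ so that the following holds. For all $s\in[\tau,1/\tau]$, the map $v\mapsto X_{\varepsilon s}(x,v)$ sends Lebesgue measure on the remaining set to a measure with density at most $3(\varepsilon s)^{-3}$.*

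*Proof.* Dilate space and time by $1/\varepsilon$, and put $\xi=-v$. Let $d$ be the dilated distance from $x$ to the boundary. If $d>N/\tau$, the endpoint is $x+s\xi$ and the claim is clear.

Otherwise, take the origin at a nearest boundary point, with $x=(0,0,d)$. In the fixed ball of radius $10N^2/\tau^2$ the domain is $\{y_3>\varphi(y_1,y_2)\}$, where $\|\varphi\|_{C^2}=O(\varepsilon)$. Here and below the bounds depend on $N,\tau$ but not on $x$. Remove the velocities with $|\xi_3|<\tau$.

Along a segment with velocity $\xi$, the height $y_3-\varphi$ changes at the rate $\xi_3+O(\varepsilon)$. So there is no reflection if $\xi_3\ge\tau$.

On the convex set $\mathcal C=\{|\xi|\le N,\ \xi_3\le-\tau\}$, the ray meets the graph transversally at a time $t_b(\xi)$. Let $\xi^*$ be the reflected velocity. By the implicit function theorem,
$$t_b=-d/\xi_3+O(\varepsilon),\qquad\xi^*=(\xi_1,\xi_2,-\xi_3)+O(\varepsilon)\qquad\text{in }C^1(\mathcal C).$$
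After this reflection the height increases, so there is no second one up to time $s$. The endpoint is therefore either $x+s\xi$ or
$$\Psi(\xi)=x+t_b\xi+(s-t_b)\xi^*=(s\xi_1,s\xi_2,-d-s\xi_3)+O(\varepsilon)\qquad\text{in }C^1(\mathcal C).$$
Since $\mathcal C$ is convex and $s\ge\tau$, the map $\Psi$ is injective with $|\det\nabla\Psi|\ge s^3/2$. The two branches together give density at most $3s^{-3}$. Undo the dilation. ∎

**Lemma 8.** *Let $\varepsilon Df+Lf=h$ with specular reflection, and let $wf$ be bounded. For small $\varepsilon$ and any splitting $f=f_1+f_2$,*
$$\sup_t\|wf\|_\infty\lesssim\|wf(0)\|_\infty+\sup_t\big(\|\nu^{-1}wh\|_\infty+\|f_1\|_\infty+\varepsilon^{-1/2}\|f_2\|_6\big).$$

*Proof.* As in [G], we use Duhamel's formula twice. Put $\nu_0=\inf\nu$ and
$$H=\sup_t\|wf\|_\infty,\qquad H_0=\|wf(0)\|_\infty+\sup_t\|\nu^{-1}wh\|_\infty,\qquad\varrho_N(t,x)=\int_{|v|\le N}|f|\,dv.$$
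Integrate $\varepsilon Df+\nu f=Kf+h$ along the flow and use (15). For each $\kappa>0$ there is $N$ such that
$$|wf|(t,x,v)\le H_0+\kappa H+N\int_0^{t/\varepsilon}e^{-\nu_0s}\varrho_N\big(t-\varepsilon s,X_{\varepsilon s}(x,v)\big)\,ds.\tag{19}$$

Taking $\kappa=1/2$ gives $H\lesssim H_0+\sup\varrho_{N_1}$ for a fixed $N_1$. To bound $\varrho_{N_1}$, integrate (19) over $|v|\le N_1$, now with $\kappa$ so small that its contribution can be absorbed. For a fixed $N_2$ we obtain
$$H\lesssim H_0+\sup_{t,x}\int_0^{t/\varepsilon}e^{-\nu_0s}\int_{|v|\le N_1}\varrho_{N_2}\big(t-\varepsilon s,X_{\varepsilon s}(x,v)\big)\,dv\,ds.$$

The times $s\notin[\tau,1/\tau]$ and the velocities removed in Lemma 7 contribute $O(\tau H)$. Fix $\tau$ so that this is absorbed.

For the rest, write $\varrho_{N_2}\le C\|f_1\|_\infty+\phi$, where $\phi=\int_{|v|\le N_2}|f_2|\,dv$. On the remaining velocities, Hölder's inequality and Lemma 7 give
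$$\int\phi(X_{\varepsilon s})\,dv\lesssim\Big(\int\phi(X_{\varepsilon s})^6\,dv\Big)^{1/6}\lesssim(\varepsilon\tau)^{-1/2}\|f_2\|_6.\qquad∎$$

## 5. Proof of the theorem

Proposition 3 provides the fluid solution. Put $\delta_*=\sqrt\delta+\lambda\varepsilon^{1/4}$. By (H2) and Lemma 4, $\|wf_0\|_\infty\lesssim\varepsilon\delta_*$.

Suppose that $f=f_a+\varepsilon^2R$ solves (18) on $[0,t_*]\subset[0,T]$, with
$$\|wf\|_\infty\le\varepsilon^{1/2}.\tag{20}$$
Then $R$ satisfies the specular condition and
$$DR+\varepsilon^{-1}LR=\varepsilon^{-1}\Gamma(f+f_a,R)-S.\tag{21}$$
With suprema over $[0,t_*]$, define
$$Y_6=\varepsilon^{1/2}\sup_t\|R\|_6,\qquad Y_\infty=\varepsilon\sup_t\|wR\|_\infty,$$
$$Y_2^2=\sup_t\big(\|R\|_2^2+\|R_t\|_2^2+\varepsilon^{-1}\|R^\perp\|_2^2\big)+\varepsilon^{-1}\int_0^{t_*}\big(\|R^\perp\|_\nu^2+\|R_t^\perp\|_\nu^2\big)\,dt.$$
The first two are finite by (20). Step 1 shows that $Y_2$ is finite.

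**Step 1: the $L^2$ bound.** Suppose that
$$D\phi+\varepsilon^{-1}L\phi=\varepsilon^{-1}\Gamma(b,\phi)+h,\qquad Ph=0,\qquad\|wb\|_\infty\lesssim\varepsilon^{1/2}.$$
By (16) and $P\Gamma=0$,
$$\varepsilon^{-1}|\langle\Gamma(b,\phi),\phi\rangle|\lesssim\varepsilon^{-1/2}\big(\|\phi\|_2+\|\phi^\perp\|_\nu\big)\|\phi^\perp\|_\nu.$$
Coercivity, Young's inequality and Gronwall's lemma give
$$\sup_t\|\phi\|_2^2+\varepsilon^{-1}\int\|\phi^\perp\|_\nu^2\,dt\lesssim\|\phi(0)\|_2^2+\varepsilon\int\|\nu^{-1/2}h\|_2^2\,dt.\tag{22}$$
For $\phi=R$, the right side is $O(\delta+\varepsilon\lambda^2)$.

Next, let a superscript $+$ denote the time shift by $\tau$, and put $R^\tau=(R^+-R)/\tau$. Then $\phi=R^\tau$ solves the same equation with
$$b=2f_a^++\varepsilon^2(R^++R),\qquad h=2\varepsilon^{-1}\Gamma(f_a^\tau,R)-S^\tau.$$
By (16) and Lemma 4,
$$\varepsilon\int\|\nu^{-1/2}h\|_2^2\,dt\lesssim\varepsilon^{-1}\eta^2\sup_t\|wR\|_\infty^2+\varepsilon\lambda^2=\lambda^2Y_\infty^2+\varepsilon\lambda^2.$$

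We check that $R^\tau(0)\to R_1$ in $L^2$. The collision terms in (21) are continuous in time with values in $L^2$, by (16) and their domination by a multiple of $\nu/w\in L^2$. The same continuity holds for $S$. By compatibility and $R_1\in L^2$, the datum $R_0$ lies in the domain of the generator of the billiard group. Duhamel's formula then gives the convergence.

Let $\tau\to0$ in (22), and use
$$\|R^\perp(t)\|_2^2\le\|R_0^\perp\|_2^2+2\int_0^t\|R^\perp\|_2\|R_t^\perp\|_2\,ds.$$
We obtain
$$Y_2\lesssim\delta_*+\lambda Y_\infty.\tag{23}$$

**Step 2: the $L^6$ bound.** By (21) and the second part of (16), the moments in Lemma 6 satisfy
$$\|m_p\|_2\lesssim\|R_t\|_2+\varepsilon^{-1}\|R^\perp\|_2+\varepsilon^{-1/2}\|R\|_2+\|S\|_2\lesssim\varepsilon^{-1/2}Y_2+\lambda.$$
Also $\|R^\perp\|_6\lesssim\|R^\perp\|_2^{1/3}\|wR\|_\infty^{2/3}$. Hence
$$Y_6\lesssim\delta_*+Y_2+Y_2^{1/3}Y_\infty^{2/3}.\tag{24}$$

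**Step 3: the $L^\infty$ bound.** Apply Lemma 8 to equation (18) for $f$ itself, with $f_1=f_a$ and $f_2=\varepsilon^2R$. By (17) and (20), the source contributes $O(\varepsilon^{1/2}\sup_t\|wf\|_\infty)$, which is absorbed. Since $\|wf_a\|_\infty\lesssim\varepsilon\delta_*$, we get
$$\sup_t\|wf\|_\infty\lesssim\varepsilon(\delta_*+Y_6),\qquad Y_\infty\lesssim\delta_*+Y_6.\tag{25}$$

**Step 4: conclusion.** By (24), (25) and Young's inequality, $Y_6+Y_\infty\lesssim\delta_*+Y_2$. For small $\lambda$, (23) then gives
$$Y_2+Y_6+Y_\infty\lesssim\delta_*,\qquad\sup_t\|wf\|_\infty\le C\varepsilon\le\tfrac12\varepsilon^{1/2},$$
with constants independent of $t_*$.

Lemma 5 starts the solution with (20) valid. By the last bound, it extends the solution from $[0,t_*]$ to $[0,t_*+c\varepsilon]$ with (20) still valid. After finitely many steps we reach $T$. The same lemma gives positivity and uniqueness.

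The macroscopic time integrals in $\|R\|_{\mathbf X}^2$ are at most $\varepsilon TY_2^2$, and $P$ is bounded on $L^6$. So $\|R\|_{\mathbf X}\lesssim\delta_*$. Finally,
$$\frac{F-M}{\sqrt\mu}=\varepsilon\frac G{\sqrt\mu}+\varepsilon^2R,$$
and the bounds on $G$ in Lemma 4 give the other two estimates in (5). ∎
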